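\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{cor}[df]{Corollary}
\newtheorem{ex}[df]{Example}
\newtheorem{lem}[df]{Lemma}

\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\da}{\partial}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{{\bf POISSON ORBIT SPACES WHICH EMBED IN NO POISSON MANIFOLD}}
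\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poisson embedding problem asks whether a singular Poisson space, such as
the orbit space of a proper action, is locally a Poisson subspace of a Poisson
manifold. The known obstructions exclude only ambient manifolds of low
dimension. We give orbit spaces which have no Poisson embedding in any finite
dimension, even formally at a point. One is the quotient of a polynomial
Poisson structure on $\R^4$ by an involution. Another is the quotient of
$T^*\R^5$ by a closed group of Euclidean motions. We also give an action of
$O(2)$ on a symplectic four-torus whose orbit space embeds locally but not
globally.

An embedding provides a Lie algebroid along the symplectic leaves. The proofs
differentiate its isotropy bundle in a second direction, across the leaves,
and compare the two orders of differentiation.
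\end{abstract}

\newpage

When a Lie group acts properly on a Poisson manifold and preserves the bracket,
the invariant functions make the orbit space a singular Poisson space
\cite{SL,BL,FOR}. Invariant theory embeds this space locally in some $\R^N$
\cite{Schwarz}, and the bracket then extends to a bivector field on $\R^N$.
The extension need not satisfy the Jacobi identity away from the orbit space.
The {\em Poisson embedding problem} asks whether the embedding and the
extension can be chosen so that it does. In this paper we show that in general
they cannot, however large $N$ is allowed to be.

The problem goes back to a conjecture of Cushman and Weinstein on quotients of
symplectic vector spaces; see \cite{LMS,Egilsson}. Egilsson \cite{Egilsson}
showed that for the $1:1:2$ resonance the bracket does not extend to the space
determined by a Hilbert basis. Davis \cite{Davis} studied the least dimension
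of an ambient Poisson manifold as an invariant of the space. McMillan
\cite{McMillan} proved that the quotients $\R^4/\Z_n$, for $n$ odd, are not
Poisson subspaces of $\R^{2n+6}$, although they embed there as varieties. He
also realized $\R^4/\Z_3$ as a Poisson subspace of $\R^{78}$. Thus an
obstruction in one dimension may disappear when coordinates are added. We know
of no earlier example in which all dimensions are excluded.

We prove three results of this kind. Theorem~\ref{thm:four} gives a Poisson
orbifold $\R^4/\Z_2$ which has no Poisson embedding near one of its points. Its
complexification is a normal affine Poisson variety with the same property.
Theorem~\ref{thm:ham} gives such a point in the orbit space of a proper
Hamiltonian action on a symplectic manifold. Theorem~\ref{thm:torus} shows that
global embeddings can fail to exist for a compact group acting on a compact
symplectic manifold. We do not decide the local problem for a compact group
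acting on a symplectic manifold, which is the setting of the original
conjecture.

The method resembles Mackenzie's construction of the double Lie algebroid
\cite{Mackenzie:II}. There a structure is differentiated in two commuting
directions. Sections compatible with the structure act on its core by
derivations, and a calculus of these derivations shows that the two orders of
differentiation agree. In our situation a Poisson embedding supplies a Lie
algebroid $A$, which differentiates along the symplectic leaves. The part of
the core is played by the isotropy bundle $K$ of $A$. When the leaves are not
separated by first integrals, $K$ can also be differentiated across the leaves,
at least locally and away from the singular points. We show that the
obstruction to gluing these transverse derivations commutes with
differentiation along the leaves, and this forces it to vanish. The resulting
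vector field must be tangent to the singular locus, and in our examples it
cannot be. The rank of $A$, which is the dimension of the ambient manifold,
never enters.

Two ingredients are borrowed. The exact sequence relating centre,
derivations and outer derivations is that of the obstruction theory for
transitive Lie algebroids \cite[Chapter~7]{Mackenzie:book}. The use of depth
three to obtain rigidity follows Schlessinger \cite{Schlessinger}. There is
also related work on the question, raised in \cite{AZ}, of which modules of
vector fields are locally images of anchors. The obstruction of \cite{LLS}
concerns Lie algebroids of minimal rank, and \cite{DHKQ} treats the modules
defined by an order of vanishing.

In \S\ref{sect:trans} we prove the theorem on transverse derivations for an
abstract Lie algebroid. The Lie algebroid of an embedding is described in
\S\ref{sect:emb}. The local results are in \S\ref{sect:local} and the global
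result in \S\ref{sect:global}; neither of these two sections uses the other.

Throughout, $k$ is $\R$ or $\C$, and derivations are $k$-linear. A Lie
algebroid over a commutative $k$-algebra $S$ is a free $S$-module $A$ of finite
rank with a $k$-bilinear Lie bracket and an $S$-linear, bracket-preserving
anchor $a\colon A\to{\rm Der}(S)$, such that $[u,gv]=g[u,v]+a(u)(g)v$. This
structure extends uniquely to any localization. Pullbacks of vector bundles are
written $f^!$.

\section{\bf TRANSVERSE DERIVATIONS OF THE ISOTROPY BUNDLE}
\label{sect:trans}

The main argument does not involve Poisson structures, and we give it first.
In this section $S$ is a regular local $k$-algebra of dimension $d\geq3$, with
maximal ideal $\fm=(w_1,\dots,w_d)$. We are given commuting derivations
$\xi_1,\dots,\xi_{d-1},\eta$ of $S$ whose values on $w_1,\dots,w_d$ form an
invertible matrix over $S$. Put
$$
F=S\xi_1\oplus\cdots\oplus S\xi_{d-1},\qquad F'=F\oplus S\eta .
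$$
One should think of $F$ as tangent to a foliation and of $\eta$ as transverse
to it. By the invertibility assumption, an element of $F'$ preserves $\fm$ only
if all its coefficients lie in $\fm$.

Let $Y$ be a derivation of $S$ and $N$ an $S$-module. An {\em operator over
$Y$} is a $k$-linear map $D\colon N\to N$ with $D(gn)=gD(n)+Y(g)n$. If such an
operator exists, the annihilator of $N$ is stable under $Y$. When $N$ has an
$S$-bilinear Lie bracket, a {\em lift} of $Y$ is an operator over $Y$ which is
a derivation of the bracket. We use the same terms for localizations and for
sheaves.

\begin{thm}\label{thm:main}
Let $A$ be a Lie algebroid over $S$ such that $a(A)\subseteq F$ and $F/a(A)$ is
nonzero and of finite length. Let $K$ be the kernel of the anchor, and let
$\fq\neq\fm$ be a prime which contains every proper $F$-stable ideal of $S$.
Then $\eta$ has no lift to $K_\fq$.
\end{thm}

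The proof is given after Proposition~\ref{prop:inter}. We begin with some
commutative algebra.

\begin{lem}\label{lem:alg}
\begin{enumerate}
\item The only $F'$-stable ideals of $S$ are $0$ and $S$.
\item If a nonzero $S$-module of finite length has an operator over $Y$, then
$Y(\fm)\subseteq\fm$.
\end{enumerate}
\end{lem}

\pf
(i) Choose $Y_i\in F'$ with $Y_i(w_j)=\delta_{ij}$. Let
$g\in\fm^n\setminus\fm^{n+1}$ with $n\geq1$, and write $g$ as a form of degree
$n$ in the $w_j$ with coefficients in $S$. Modulo $\fm^n$, the $Y_i(g)$ are the
partial derivatives of this form. The associated graded ring of $S$ is a
polynomial ring over a field of characteristic zero, so some $Y_i(g)$ is not in
$\fm^n$. An element of least order in a nonzero stable ideal is therefore a
unit.

(ii) The annihilator $J$ of the module is a proper $Y$-stable ideal containing
a power of $\fm$. Suppose that $g\in\fm$ and that $Y(g)$ is a unit, and let
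$n\geq1$ be least with $g^n\in J$. Then $ng^{n-1}Y(g)\in J$, so $g^{n-1}\in J$,
which is impossible.
\eop

Let $U={\rm Spec}\,S\setminus\{\fm\}$, with structure sheaf $\cO$. It is
covered by the affine open sets $U_i=\{w_i\neq0\}$. We use the following
standard facts \cite{Hartshorne}. A coherent sheaf $\mathcal M$ on $U$ is the
restriction of the sheaf associated with the module $M=H^0(U,\mathcal M)$. For
$i\geq1$ we have $H^i(U,\mathcal M)=H^{i+1}_\fm(M)$, and so every finitely
generated submodule of $H^i(U,\mathcal M)$ has finite length. Lastly, since $S$
has depth at least three,
\begin{equation}\label{eq:depth}
H^0(U,\cO)=S,\qquad H^1(U,\cO)=0.
\end{equation}
An operator over $Y$ on a sheaf induces operators over $Y$ on its cohomology
modules.

Fix $A$ as in Theorem~\ref{thm:main}, and use the letters $A,K,F,F'$ also for
the associated sheaves on $U$. On $U$ the sequence $0\to K\to A\to F\to0$ is
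exact. Hence $K$ is locally free there, and (\ref{eq:depth}) gives
\begin{equation}\label{eq:H1}
H^1(U,K)\cong F/a(A).
\end{equation}

Let $\cE$ be the sheaf of pairs $(D,Y)$ in which $Y$ is a section of $F'$ and
$D$ is a lift of $Y$ to $K$. We usually write $D$ for the pair. Take a local
basis of $K$, of $m$ elements say, with structure constants $c$. The operator
over $Y$ which has matrix $B$ on this basis is a lift if and only if
\begin{equation}\label{eq:lift}
Y(c)+B\cdot c=0 .
\end{equation}
Here $(B\cdot c)(u,v)=Bc(u,v)-c(Bu,v)-c(u,Bv)$ is the infinitesimal action of
$GL_m$ on skew bilinear maps. Equation (\ref{eq:lift}) is $\cO$-linear in
$(B,Y)$. So $\cE$ is coherent, and its stalk at $\fq$ consists of the lifts to
$K_\fq$ of elements of $F'_\fq$. The commutator makes $\cE$ a sheaf of Lie
algebras over $k$.

There is a bracket-preserving map $\ad\colon A\to\cE$,
$\ad v=([v,\,\cdot\,],a(v))$. It is $\cO$-linear because the anchor vanishes on
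$K$. For sections $D$ of $\cE$ and $\kappa$ of $K$ we have
\begin{equation}\label{eq:core}
[D,\ad\kappa]=\ad(D\kappa).
\end{equation}
In the terms of \cite{Mackenzie:II}, the semidirect product of $\cE$ with $K$
is a sheaf version of an $\mathcal{LA}$-groupoid with core $K$, and the
sections of $\cE$ are morphic sections acting on the core by derivations. We
verify directly what we need.

The kernel of $\ad$ is the centre $Z$ of $K$. Write $\cN$ for the cokernel, so
that
\begin{equation}\label{eq:four}
0\longrightarrow Z\longrightarrow A\longrightarrow\cE\longrightarrow\cN
\longrightarrow0
\end{equation}
is exact. Let $\epsilon\colon\cE\to\cO$ send $(D,Y)$ to the coefficient of
$\eta$ in $Y$. This map descends to $\cN$. Its kernel in $\cN$ is
$\cN_0=\cD/\ad K$, where $\cD$ is the sheaf of $\cO$-linear derivations of $K$.
Since the $\xi_i$ and $\eta$ commute,
\begin{equation}\label{eq:eps}
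\epsilon([\ad v,D])=\xi_i(\epsilon(D))\qquad\mbox{whenever }a(v)=\xi_i .
\end{equation}

\begin{lem}\label{lem:N}
Let $\fq$ be as in Theorem~\ref{thm:main}, and suppose that $\eta$ has a lift
to $K_\fq$. Then $\epsilon\colon\cN\to\cO$ is surjective, and $H^0(U,\cN)$ is a
finitely generated $S$-module.
\end{lem}

\pf
By (\ref{eq:eps}) the image of $\epsilon$ is an $F$-stable coherent ideal
sheaf, and by hypothesis its stalk at $\fq$ is the unit ideal. Its global
sections form an $F$-stable ideal of $S$ which is not contained in $\fq$, and
which is therefore $S$. So $\epsilon$ is surjective, and every section of $F'$
has lifts locally on $U$.

The commutator with a local section $(D,Y)$ of $\cE$ preserves $\cD$, and it
preserves $\ad K$ by (\ref{eq:core}). It therefore defines an operator $D_0$
over $Y$ on $\cN_0$. This operator preserves the torsion subsheaf, since
$g\tau=0$ implies $g^2D_0\tau=0$. Hence the annihilator of the torsion subsheaf
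is a nonzero $F'$-stable coherent ideal sheaf. By Lemma~\ref{lem:alg}(i),
applied to its global sections, it is $\cO$.

Thus $\cN_0$ is torsion free, and so is $\cN$, which is an extension of $\cO$
by $\cN_0$. By clearing denominators in a basis of the generic stalk, we embed
$\cN$ in some $\cO^n$. Then $H^0(U,\cN)\subseteq S^n$.
\eop

We now differentiate along $\xi=\xi_1$. Choose locally a section $v$ of $A$
with $a(v)=\xi$, and put
$$
\nabla z=[v,z]\quad\mbox{on }Z,\qquad\qquad
\nabla(D\bmod\ad A)=[\ad v,D]\bmod\ad A\quad\mbox{on }\cN .
$$
Two choices of $v$ differ by a section of $K$. By (\ref{eq:core}), neither
formula depends on the choice. So we have operators over $\xi$ defined on the
whole of $U$.

Let $\delta\colon H^0(U,\cN)\to H^1(U,\ad A)\to H^2(U,Z)$ be the composite of
the two connecting maps of (\ref{eq:four}). It is $S$-linear. The next result
is the interchange of the two differentiations. It needs a proof because
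$\nabla$ is not defined on the middle terms of (\ref{eq:four}).

\begin{prop}\label{prop:inter}
$\delta\circ\nabla=\nabla\circ\delta$.
\end{prop}

\pf
Take $\nu\in H^0(U,\cN)$. The sets $U_i$ and their intersections are affine. We
may therefore represent $\nu$ by sections $D_i$ of $\cE$ on $U_i$ and write
$D_j-D_i=\ad u_{ij}$. Then $\delta(\nu)$ is the class of the \v Cech cocycle
$z_{ijl}=u_{jl}-u_{il}+u_{ij}$.

Choose sections $v_i$ of $A$ on $U_i$ with $a(v_i)=\xi$, and put
$\kappa_{ij}=v_j-v_i$, a section of $K$. Then $\nabla\nu$ is represented by
$D'_i=[\ad v_i,D_i]$. Using (\ref{eq:core}),
$$
D'_j-D'_i=[\ad v_i,D_j-D_i]+[\ad\kappa_{ij},D_j]=\ad u'_{ij},
$$
where $u'_{ij}=[v_i,u_{ij}]-D_j\kappa_{ij}$. Since
$\kappa_{il}-\kappa_{jl}=\kappa_{ij}$, we obtain
\begin{align*}
u'_{jl}-u'_{il}+u'_{ij}
&=[v_i,z_{ijl}]+[\kappa_{ij},u_{jl}]+(D_l-D_j)\kappa_{ij}\\
&=[v_i,z_{ijl}]+[\kappa_{ij},u_{jl}]+[u_{jl},\kappa_{ij}]\\
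&=\nabla z_{ijl},
\end{align*}
as required.
\eop

\noindent{\sc Proof of Theorem~\ref{thm:main}.}\
Suppose that $\eta$ has a lift to $K_\fq$. Since $\xi$ does not preserve $\fm$,
Lemma~\ref{lem:alg}(ii) shows that a module of finite length with an operator
over $\xi$ is zero. We use this twice.

By Lemma~\ref{lem:N} the sequence $0\to\cN_0\to\cN\to\cO\to0$ is exact. By
(\ref{eq:eps}) it is compatible with $\nabla$ on $\cN$ and $\xi$ on $\cO$. The
image of the connecting map $S\to H^1(U,\cN_0)$ is therefore stable under
$\nabla$. It is cyclic, hence of finite length, hence zero. So there is
$\nu\in H^0(U,\cN)$ with $\epsilon(\nu)=1$.

Next, the image of $\delta$ is finitely generated by Lemma~\ref{lem:N}, and it
is stable under $\nabla$ by Proposition~\ref{prop:inter}. So it too is zero.
The map $H^1(U,\ad A)\to H^2(U,Z)$ is injective, because $H^1(U,A)=0$ by
(\ref{eq:depth}). It follows that $\nu$ comes from a global section $(D,Y)$ of
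$\cE$. By (\ref{eq:depth}) again, $Y=\eta+\sum g_i\xi_i$ with $g_i\in S$.

Now $D$ induces an operator over $Y$ on $H^1(U,K)$. By (\ref{eq:H1}) this
module is nonzero and of finite length, so $Y$ preserves $\fm$. This is
impossible, since the coefficient of $\eta$ in $Y$ is $1$.
\eop

To apply the theorem we need a source of lifts. At the generic point they come
from the following variant of the classical construction of the field of
definition of an orbit closure; compare \cite{Rosenlicht}.

\begin{prop}\label{prop:field}
Let $L$ be a field containing $k$, and let $\mathfrak k$ be a
finite-dimensional Lie algebra over $L$. There is a subfield $L_0$ such that a
derivation of $L$ has a lift to $\mathfrak k$ if and only if it vanishes on
$L_0$.
\end{prop}

\pf
Let $W$ be the space of skew bilinear maps $L^m\times L^m\to L^m$, and let
$c\in W$ be the bracket of $\mathfrak k$ in some basis. Let $I$ be the ideal of
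those $p\in L[W]$ for which $p(g\cdot c)$ vanishes identically as a function of
$g\in GL_m$. This is the ideal of the closure of the orbit of $c$. The orbit is
smooth and open in its closure, and the orbit map is separable in
characteristic zero \cite{Borel}. Hence
\begin{equation}\label{eq:tangent}
\gl_m(L)\cdot c=\{w\in W\mid dp_c(w)=0\mbox{ for all }p\in I\}.
\end{equation}
(Both sides commute with field extensions, so this may be checked over an
algebraic closure.)

For a derivation $Y$ of $L$, let $p^Y$ be the result of applying $Y$ to the
coefficients of $p$. For $p\in I$, applying $Y$ to the coefficients of the
identity $p(g\cdot c)=0$ gives
\begin{equation}\label{eq:pY}
p^Y(g\cdot c)+dp_{g\cdot c}(g\cdot Y(c))=0 .
\end{equation}
If $Y(c)=B\cdot c$, the second term is the derivative of the zero function
along a left invariant vector field, and so $p^Y\in I$. Conversely, if
$p^Y\in I$ for all $p\in I$, then (\ref{eq:pY}) at $g=1$ and
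(\ref{eq:tangent}) give $Y(c)\in\gl_m(L)\cdot c$. By (\ref{eq:lift}), $Y$ has a
lift precisely when $p\mapsto p^Y$ preserves $I$.

For each $n$, take the reduced echelon basis, with respect to the monomials, of
the space of elements of $I$ of degree at most $n$. If $p$ belongs to this
basis, then $p^Y$ has zero coefficient at every pivot, so it lies in $I$ only
if it is zero. Thus $I$ is preserved if and only if $Y$ kills all coefficients
of all these bases. We take $L_0$ to be the field which they generate over $k$.
\eop

By a {\em first integral} of $F$ we mean an element of the fraction field of
$S$ which is killed by every $\xi_i$.

\begin{cor}\label{cor:none}
Suppose that the only $F$-stable ideals of $S$ are $0$ and $S$, and that $\eta$
kills every first integral of $F$. Then there is no Lie algebroid $A$ over $S$
for which $a(A)\subseteq F$ and $F/a(A)$ is nonzero and of finite length.
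\end{cor}

\pf
Given such an $A$, take $\fq=0$ and apply Proposition~\ref{prop:field} to
$K_\fq$. Each $\xi_i$ has a lift of the form $\ad v$, so $L_0$ consists of
first integrals. Then $\eta$ vanishes on $L_0$ and has a lift, contrary to
Theorem~\ref{thm:main}.
\eop

\section{\bf THE LIE ALGEBROID OF A POISSON EMBEDDING}
\label{sect:emb}

Let a Lie group $G$ act properly on a Poisson manifold $M$, preserving the
bracket. The smooth functions on an open set of $M/G$ are the invariant smooth
functions on its preimage in $M$. They form a Poisson algebra.

\begin{df}
A {\em Poisson embedding} of an open set $\Omega\subseteq M/G$ in a
finite-dimensional Poisson manifold $P$ is an invariant Poisson map $f$ from
the preimage of $\Omega$ to $P$, which induces a homeomorphism of $\Omega$ onto
its image, and such that every smooth function on $\Omega$ is locally of the
form $h\circ f$ with $h$ smooth on $P$.
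\end{df}

The condition that $f$ induce a homeomorphism will not be used in proving that
embeddings do not exist.

All our examples reduce to quotients by an involution, and for these we need a
formal version of the definition. Let $R$ be a ring of formal power series over
$k$, with a Poisson bracket which is invariant under a linear involution
$\sigma$. A {\em formal Poisson embedding of dimension $N$} consists of a
Poisson bracket $\{p_i,p_j\}=\pi_{ij}$ on $k[[p_1,\dots,p_N]]$ and invariant
series $f_1,\dots,f_N\in R$ without constant term, such that
$$
\{f_i,f_j\}=\pi_{ij}(f_1,\dots,f_N)
$$
and every invariant polynomial is a power series in the $f_i$. A Poisson
embedding of a neighbourhood of the origin in $\R^n/\sigma$ gives a formal one
by Taylor expansion. So does an analytic or algebraic embedding as a Poisson
subvariety of a smooth Poisson variety.

A Poisson map $f\colon M\to P$ defines an action of the cotangent Lie algebroid
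of $P$ on $M$, and hence an action Lie algebroid $A=f^!T^*P$ in the sense of
\cite{HM}. Write $X_g=\{g,\,\cdot\,\}$. In the basis $e_i=f^!dp_i$ the
structure is
\begin{equation}\label{eq:A}
a(e_i)=X_{f_i},\qquad
[e_i,e_j]=\sum_l\frac{\da\pi_{ij}}{\da p_l}(f)\,e_l .
\end{equation}

\begin{prop}\label{prop:A}
For a formal Poisson embedding, the equations (\ref{eq:A}) define a Lie
algebroid $A$ over $R$. The module $a(A)$ contains $X_g$ for every invariant
polynomial $g$.
\end{prop}

\pf
Extend (\ref{eq:A}) by the Leibniz rule. For a series $h$ in the $p_i$, put
$e(h)=\sum_l(\da h/\da p_l)(f)\,e_l$. The chain rule gives $a(e(h))=X_{h(f)}$,
which proves the second statement, and also $[e_i,e(h)]=e(\{p_i,h\})$. The
first of these identities shows that $a$ preserves brackets, so the Jacobiator
of $A$ is $R$-trilinear. By the second, its value on basis elements is $e$
applied to the Jacobiator of the corresponding $p_i$, which is zero.
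\eop

From now on we take
$$
R=k[[x,v_1,v_2,u_1,\dots,u_l]],\qquad\sigma(x,v,u)=(-x,-v,u),
$$
where $l\geq0$. The fixed locus has ideal $\fp=(x,v_1,v_2)$, and $S=R_\fp$ is a
regular local ring of dimension three. Let $E$ be a polynomial vector field in
the variables $u$ and $v$ with $\sigma_*E=-E$. Since $E$ commutes with $\da_x$,
the formula
\begin{equation}\label{eq:bracket}
\{g,h\}=\da_x(g)E(h)-E(g)\da_x(h)
\end{equation}
defines a Poisson bracket. It is invariant under $\sigma$. Put
$F=S\da_x\oplus SE$.

\begin{lem}\label{lem:anchor}
Suppose that $E(v_1)\notin\fp$. Let $A$ be the Lie algebroid of a formal
Poisson embedding of (\ref{eq:bracket}), localized at $\fp$. Then
$a(A)\subseteq F$, and $F/a(A)$ is nonzero and of finite length.
\end{lem}

\pf
If $g$ is invariant, then $\da_x(g)$ and $E(g)$ change sign under $\sigma$ and
so lie in $\fp$. Hence $a(A)\subseteq\fp F$.

If $w$ and $w'$ are among $x,v_1,v_2$, then Proposition~\ref{prop:A} shows that
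$$
w^2X_{w'}=wX_{ww'}-\tfrac12w'X_{w^2}
$$
lies in $a(A)$. The fields $X_x=E$ and $X_{v_1}=-E(v_1)\da_x$ generate $F$. So
$F/a(A)$ is killed by $x^2$, $v_1^2$ and $v_2^2$.
\eop

The following case, in which an embedding does exist, shows what
Theorem~\ref{thm:main} means.

\begin{ex}\rm\label{ex:model}
Give $\R^3$ the bracket $\{x,y\}=1$ with $z$ central, and let $\sigma=-1$. The
quadratic forms make up a six-dimensional Lie algebra $\mathfrak j$. By
\cite{Schwarz}, evaluation $\R^3\to\mathfrak j^*$ is a Poisson embedding of
$\R^3/\sigma$. Its Lie algebroid is the action algebroid of $\mathfrak j$.

At points with $z\neq0$ the isotropy algebra is
$\mathfrak{sl}_2(\R)\oplus\R$. At the nonzero points of the plane $z=0$ it is
isomorphic to the nilpotent algebra spanned by $y^2,xz,yz,z^2$. So the isotropy
degenerates along the whole of the leaf which passes through the fixed point.
Theorem~\ref{thm:main}, with $\eta=\da_z$ and $\fq=(z)$, shows that the
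isotropy must vary across this leaf for every embedding. In the examples which
follow, the leaves through the fixed points are dense in a suitable sense, and
no such variation is possible.
\end{ex}

\section{\bf POISSON ORBIFOLDS AND PROPER HAMILTONIAN ACTIONS}
\label{sect:local}

We keep the notation $R,\sigma,\fp,S$ of \S\ref{sect:emb}, and write $\fn$ for
the maximal ideal of $R$. Both local results come from one criterion.

\begin{prop}\label{prop:crit}
Let $E_1$ and $E_2$ be commuting polynomial vector fields in $u$ and $v$ which
vanish at the origin and change sign under $\sigma$. Put $E=E_1+E_2$. Suppose
that:
\begin{enumerate}
\item neither $E(v_1)$ nor $\det(E_i(v_j))$ lies in $\fp$;
\item for every $n$, the endomorphism $E_1$ of $R/\fn^n$ is a polynomial in the
endomorphism $E$, with coefficients in $k$.
\end{enumerate}
Then the bracket (\ref{eq:bracket}) has no formal Poisson embedding of any
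dimension.
\end{prop}

\pf
By (i), the derivations $\xi_1=\da_x$, $\xi_2=E$ and $\eta=E_1$ of $S$ satisfy
the assumptions of \S\ref{sect:trans}. In view of Lemma~\ref{lem:anchor}, it is
enough to verify the two hypotheses of Corollary~\ref{cor:none}.

Let derivations act on $R^j$ componentwise, and let $N\subseteq R^j$ be an
$E$-stable submodule. By (ii), $E_1(N)\subseteq N+\fn^nR^j$ for every $n$. So
$N$ is $E_1$-stable, by Krull's intersection theorem.

If $J$ is an $F$-stable ideal of $S$, apply this to $N=J\cap R$. It shows that
$J$ is $F'$-stable, and so $J$ is $0$ or $S$ by Lemma~\ref{lem:alg}(i).

If $\phi$ is a first integral of $F$, apply it to
$N=\{(g,h)\in R^2\mid g=\phi h\}$, which is $E$-stable because $E(\phi)=0$. For
$(g,h)\in N$ we get $E_1(g)=\phi E_1(h)$, and therefore $hE_1(\phi)=0$. We may
take $h\neq0$, so $E_1(\phi)=0$.
\eop

\begin{thm}\label{thm:four}
Give $k^4$ the Poisson bracket for which
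$$
\{x,u\}=-v_1,\qquad\{x,v_1\}=u,\qquad\{x,v_2\}=u^2+v_1^2,
$$
and $u,v_1,v_2$ commute with each other. Let $\sigma$ change the signs of
$x,v_1,v_2$. Then $k^4/\sigma$ has no formal Poisson embedding at the origin.

In particular, no neighbourhood of the origin in $\R^4/\sigma$ has a Poisson
embedding in a finite-dimensional Poisson manifold. The germ of $\C^4/\sigma$
at the origin is not a Poisson subvariety of any holomorphic Poisson manifold.
\end{thm}

\pf
The bracket is (\ref{eq:bracket}) with
$$
E_1=u\da_{v_1}-v_1\da_u,\qquad E_2=(u^2+v_1^2)\da_{v_2}.
$$
These fields commute and change sign under $\sigma$. We have $E(v_1)=u$ and
$\det(E_i(v_j))=u(u^2+v_1^2)$. On $R/\fn^n$ the rotation $E_1$ is semisimple,
while $E_2$ raises degrees and is nilpotent. So $E_1$ is the semisimple part of
$E$, and is a polynomial in $E$. Proposition~\ref{prop:crit} applies.
\eop

As a variety, $k^4/\sigma$ embeds in $k^7$, by means of $u$ and the six
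quadratic monomials in $x,v_1,v_2$.

We now obtain an example from a symplectic manifold. For real $\theta$, let
$G_\theta$ be $\R\times\C^2$ with the product
$$
(\tau,\zeta_1,\zeta_2)(\tau',\zeta'_1,\zeta'_2)=
(\tau+\tau',\ \zeta_1+e^{i\tau}\zeta'_1,\ \zeta_2+e^{i\theta\tau}\zeta'_2).
$$
For irrational $\theta$ this is the Mautner group. The map
$s(\tau,\zeta_1,\zeta_2)=(-\tau,\bar\zeta_1,\bar\zeta_2)$ is an automorphism of
order two. The left translations and $s$ are Euclidean motions of
$G_\theta=\R^5$, and they generate a closed group
$\widetilde G_\theta=G_\theta\rtimes\Z_2$ of such motions. This group acts
properly on $\R^5$. Its lifted action on $T^*\R^5$ is therefore proper and
Hamiltonian.

\begin{thm}\label{thm:ham}
Let $\theta$ be irrational. In $T^*\R^5/\widetilde G_\theta$, the point defined
by the zero section has no neighbourhood with a Poisson embedding in a
finite-dimensional Poisson manifold. There is no formal Poisson embedding at
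this point, over $\R$ or over $\C$.
\end{thm}

\pf
The quotient of $T^*G_\theta$ by the left translations is $\fg_\theta^*$ with
its linear Poisson structure. So the orbit space, with its smooth functions and
their bracket, is $\fg_\theta^*/\sigma$, where $\sigma$ is dual to the
differential of $s$. The zero section corresponds to the origin.

Let $x$, $u_j$ and $v_j$ be the elements of $\fg_\theta$ in the directions of
$\tau$, ${\rm Re}\,\zeta_j$ and ${\rm Im}\,\zeta_j$. Then
$\sigma(x,v,u)=(-x,-v,u)$. With a suitable choice of the sign of $x$, the
bracket is (\ref{eq:bracket}) with
$$
E_1=u_1\da_{v_1}-v_1\da_{u_1},\qquad
E_2=\theta\,(u_2\da_{v_2}-v_2\da_{u_2}).
$$
We have $E(v_1)=u_1$ and $\det(E_i(v_j))=\theta u_1u_2$.

On the complexification of $R/\fn^n$, the fields $E_1$ and $E_2$ are
simultaneously diagonalizable. Their eigenvalues are $im_1$ and $i\theta m_2$,
with $m_1$ and $m_2$ integers. As $\theta$ is irrational, the eigenvalue
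$i(m_1+\theta m_2)$ of $E$ determines $m_1$. By interpolation, $E_1$ is a
complex polynomial in $E$. Both fields are real, so the coefficients may be
replaced by their real parts. Proposition~\ref{prop:crit} applies.
\eop

Every $\fg_\theta^*/\sigma$ embeds in $\R^8$ as a variety. Even for rational
$\theta$, this places no bound on the dimension needed for a Poisson embedding.

\begin{cor}
For each $N$ there are only finitely many real $\theta$ such that
$\fg_\theta^*/\sigma$ has a formal Poisson embedding of dimension $N$ at the
origin.
\end{cor}

\pf
Take as unknowns $\theta$, the coefficients of the $\pi_{ij}$ and the $f_i$,
and the coefficients of eight series expressing the generating invariants in
terms of the $f_i$. The conditions for a formal Poisson embedding are countably
many polynomial equations over $\Q$ in these unknowns.

Suppose that they have solutions for infinitely many $\theta$. Then the ideal
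which they generate meets $\Q[\theta]$ only in $0$, and it is contained in a
prime ideal with the same property. So there is a solution in a countable field
in which $\theta$ is transcendental. This field can be embedded in $\C$ so that
$\theta$ goes to a real transcendental number. The result is a formal Poisson
embedding over $\C$, contrary to Theorem~\ref{thm:ham}.
\eop

\section{\bf COMPACT GROUPS AND GLOBAL EMBEDDINGS}
\label{sect:global}

Fix an irrational number $\theta$, and give $T^4=\R^4/\Z^4$, with coordinates
$(x,y,y',t)$, the symplectic structure whose Poisson tensor is
$$
\da_x\wedge(\da_y+\theta\da_{y'})+\da_{y'}\wedge\da_t .
$$
The translations in $t$ and the map $-1$ generate a symplectic action of
$O(2)$. The orbit space is $T^3/\sigma$, where $\sigma=-1$ and $T^3$ has the
Poisson tensor $\da_x\wedge(\da_y+\theta\da_{y'})$. The symplectic leaves of
$T^3$ are dense cylinders.

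\begin{thm}\label{thm:torus}
Every point of $T^4/O(2)$ has a neighbourhood with a Poisson embedding, but
$T^4/O(2)$ has no Poisson embedding in a finite-dimensional Poisson manifold.
\end{thm}

In the local coordinates $x$, $y$ and $z=y'-\theta y$, the Poisson tensor of
$T^3$ is $\da_x\wedge\da_y$. So near each of the eight fixed points of $\sigma$
we have Example~\ref{ex:model}. Elsewhere the orbit space is a Poisson
manifold. This proves the first statement.

For the second, suppose that $f\colon T^3\to P$ is a Poisson embedding of
$T^3/\sigma$, and put $A=f^!T^*P$. On the complement $T^\circ$ of the fixed
points $f$ is an immersion, so the image of the anchor there is the tangent
bundle of the leaves. Hence $K=\ker a$ is a vector bundle over $T^\circ$, of
rank $m$ say, whose fibres are Lie algebras.

\begin{lem}\label{lem:const}
The fibres of $K$ over $T^\circ$ are all isomorphic.
\end{lem}

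\pf
The orbits of $A$ in $T^\circ$ are the leaves with finitely many points
removed, and each of them is dense. Along an orbit the isotropy algebras are
isomorphic. So, given two fibres, the structure constants of each lie in the
closure of the $GL_m(\R)$-orbit of those of the other. Orbits of this algebraic
action are locally closed submanifolds, and two such orbits with the same
closure coincide.
\eop

It remains to pass from this smooth statement to Taylor series at the origin.
Some care is needed, because structure functions might be flat there.

Work near the origin, in the coordinates $x,y,z$. The Hamiltonian fields of
$xy$ and $x^2$ lie in the image of the anchor. So there are sections $e_1,e_2$
of $A$ with
$$
a(e_1)=x\da_x-y\da_y,\qquad a(e_2)=x\da_y .
$$
The anchor of every section vanishes at the origin, so a section which itself
vanishes there has anchor vanishing to second order. Hence $e_1$ and $e_2$ are
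independent at the origin, and they extend to a local frame
$e_1,\dots,e_{m+2}$. Where $x\neq0$, the bundle $K$ has a frame
$$
\kappa_j=e_j-g_je_1-h_je_2,\qquad 3\leq j\leq m+2 .
$$
The functions $g_j$ and $h_j$, and the structure constants $c$ of this frame,
are smooth functions divided by powers of $x$. Taylor expansion sends functions
of this kind to $R[1/x]$, where $R=\R[[x,y,z]]$, and it respects sums, products
and derivatives.

Let $\Phi$ be the matrix of the linear map $B\mapsto B\cdot c$ on $\gl_m$. By
Lemma~\ref{lem:const}, the function $c$ takes its values in a single orbit. So,
where $x\neq0$, the matrix $\Phi$ has constant rank $r$ and $\da_zc$ lies in
its image.

\begin{lem}\label{lem:minor}
Some minor of $\Phi$ of order $r$ has Taylor expansion not divisible by $z$.
\end{lem}

\pf
Restrict to a segment $0<x\leq x_0$, $y=z=0$. It is an integral curve of
$a(e_1)$. In the frame $e_i$, the operator $[e_1,\,\cdot\,]$ restricts along it
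to $x\,d/dx+b(x)$, where the matrix $b$ is bounded. The solutions of
$x\,ds/dx+bs=0$ define linear isomorphisms $\Psi_x\colon A_{x_0}\to A_x$. By
Gronwall's inequality, $\Psi_x$ and its inverse are bounded by a power of
$x_0/x$.

The operator $[e_1,\,\cdot\,]$ preserves $K$ and is a derivation of its
bracket. So $\Psi_x$ restricts to an isomorphism of Lie algebras
$K_{x_0}\to K_x$. Let $\gamma(x)$ be its matrix in the frame $\kappa_j$. The
coordinates of an element of $K$ in this frame are its last $m$ coordinates in
the frame $e_i$, and the $\kappa_j$ grow at most like a power of $1/x$. The
same is therefore true of $\gamma(x)$ and $\gamma(x)^{-1}$.

Now $c(x)=\gamma(x)\cdot c(x_0)$, and so
$$
\Phi(x_0)(B)=\gamma(x)^{-1}\cdot
\Phi(x)\bigl(\gamma(x)B\gamma(x)^{-1}\bigr).
$$
Taking $r$-th exterior powers gives $\|\Lambda^r\Phi(x)\|\geq Cx^n$ for some
$C>0$ and some $n$. So some minor of order $r$ does not vanish to infinite
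order along the segment. Its Taylor expansion is nonzero modulo $(y,z)$.
\eop

\noindent{\sc Proof of Theorem~\ref{thm:torus}.}\
Take $S=R$, $\xi_1=\da_x$, $\xi_2=\da_y$, $\eta=\da_z$ and $\fq=(z)$. If a
series $g$ is not divisible by $z$, then some $\da_x^i\da_y^jg$ is a unit. So
$\fq$ contains every proper $F$-stable ideal.

The Taylor expansion $\widehat A$ of $A$ at the origin is the Lie algebroid of
a formal Poisson embedding. By Lemma~\ref{lem:anchor}, with $v_1=y$, $v_2=z$
and $E=\da_y$, it satisfies the hypotheses of Theorem~\ref{thm:main}. Let
$\widehat K$ be the kernel of its anchor. Since $x\notin\fq$, the expansions of
the $\kappa_j$ form a basis of $\widehat K_\fq$, and its structure constants
are the expansion $\widehat c$ of $c$.

All minors of order $r+1$ of the augmented matrix $(\Phi\mid\da_zc)$ vanish
where $x\neq0$, and so their expansions vanish. By Lemma~\ref{lem:minor}, some
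minor of order $r$ of the expansion of $\Phi$ is a unit in $R_\fq$. Cramer's
rule now gives a matrix $B$ over $R_\fq$ with
$\da_z\widehat c+B\cdot\widehat c=0$. By (\ref{eq:lift}), $\eta$ has a lift to
$\widehat K_\fq$. This contradicts Theorem~\ref{thm:main}.
\eop

Each of the three examples depends on leaves which are not separated by first
integrals. For a compact group acting linearly on a symplectic vector space the
leaves of the quotient are semialgebraic, and the isotropy is free to
degenerate along them, as it does in Example~\ref{ex:model}. The present method
does not show whether such a quotient always has a local Poisson embedding.

\end{document}
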